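\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\un}{\underline}
\newcommand{\eps}{\varepsilon}
\newcommand{\noi}{\noindent}
\newcommand{\qed}{\nopagebreak\hspace*{\fill}\rule{1ex}{1.4ex}\medskip}

\begin{document}

\title{A first moment proof that noninvadability implies noncoexistence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noi
Swart proved that a one-dimensional, type-symmetric cancellative system with a
nearest-neighbour voter component clusters if the interface between its two
types has an equilibrium with a finite expected number of boundaries. His proof
develops a correspondence between dual and interface models, builds a harmonic
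function, and applies martingale convergence. We give a short and elementary
proof of the same theorem. We count the step configurations that, under the
same Poisson clocks, produce a boundary at the origin after a given time. By
translation invariance, this number has the same mean as the number of
boundaries produced by a single step. That mean is bounded in time, and
clustering follows with the help of Markov's inequality. The argument also
gives a rate of convergence, uniform in the initial law.
\end{abstract}

\section{Introduction and main result}

A guiding principle for spatial models of competition is that two types should
coexist when each can invade the territory of the other. Durrett \cite{Dur02}
turned this into a theorem for rapidly stirred systems. In the opposite
direction, Swart \cite{Swa13} showed for a class of one-dimensional systems
that coexistence is impossible when neither type can invade. The purpose of
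this note is to give a simpler proof of his result.

We begin with three examples, and postpone the general statement to
Section~\ref{S:methods}. Each is a spin system $X=(X_t)_{t\geq 0}$ with state
space $\{0,1\}^\Z$ that depends on a parameter $0\leq\alpha\leq 1$. Each is
{\em type-symmetric}, which means that exchanging the roles of $0$ and $1$
leaves the rates unchanged. Fix $R\geq 2$, put
$N_i:=\{j\in\Z:0<|i-j|\leq R\}$, and let $f_\tau$ be the fraction of sites in
$N_i$ that have type $\tau$. In the {\em neutral Neuhauser-Pacala model}
\cite{NP99} and the {\em affine voter model} \cite{SS08}, a zero at $i$ turns
into a one at rate
\begin{equation}\label{models}
f_1(f_0+\alpha f_1)\qquad\mbox{and}\qquad
\alpha f_1+(1-\alpha)1_{\{f_1>0\}},
\end{equation}
respectively. Writing $\oplus$ for addition modulo 2, we set
\[
\nabla x(j):=x(j)\oplus x(j+1),
\]
and say that $x$ has a {\em boundary} at $j$ if $\nabla x(j)=1$. In the
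{\em rebellious voter model} \cite{SS08}, the site $i$ changes its type at rate
\begin{equation}\label{rebel}
\tfrac12\alpha\big(\nabla x(i-1)+\nabla x(i)\big)
+\tfrac12(1-\alpha)\big(\nabla x(i-2)+\nabla x(i+1)\big).
\end{equation}

Let $s_j:=1_{(j,\infty)}$ be the {\em step} whose only boundary is at $j$.
Start $X$ in $s_0$ and let $Y_t:=\{j:\nabla X_t(j)=1\}$, a finite set of odd
cardinality. By type-symmetry and translation invariance,
$\hat Y_t:=Y_t-\min Y_t$ is a Markov chain with countable state space, started
in $\{0\}$. One speaks of {\em interface tightness} \cite{CD95} if this chain is
positive recurrent on the set of states that it can reach. It then has a unique
invariant law $\pi$ on that set, and $\pi$ gives a mass $\pi_0>0$ to the state
$\{0\}$. If in addition
\begin{equation}\label{strong}
m:=\sum_y\pi(y)|y|<\infty,
\end{equation}
where $|y|$ is the cardinality of $y$, then one speaks of {\em strong interface
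tightness}. This is the notion of noninvadability used in \cite{Swa13}. Finally,
{\em noncoexistence} means that every invariant law of $X$ is carried by the two
constant configurations $\un 0$ and $\un 1$.

\begin{theorem}{\bf(Noncoexistence; Swart)}\label{T:intro}
For each of the three models above and each $0<\alpha\leq 1$, strong interface
tightness implies noncoexistence.
\end{theorem}

This is \cite[Thm~1]{Swa13}. It is a special case of \cite[Thm~6]{Swa13}, which
we prove in full as Theorem~\ref{T:clust} below. Some hypothesis is needed,
since for small $\alpha$ coexistence holds in the Neuhauser-Pacala model
\cite[Thm~1~(b)]{NP99} and in the rebellious voter model \cite[Thm~4]{SS08}.
Simulations of the latter \cite{SV10} indicate that strong interface tightness
holds for $\alpha$ above a threshold near $0.51$. Like \cite{Swa13}, this note
concerns the implication only, and does not verify the hypothesis for any new
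model.

The only earlier proof that we know of is the original one. It has three parts.
First, an algebraic correspondence between interface models and dual models
yields a second type-symmetric system $X'$ that is dual to $X$. Next, summing
the duality function over all translates of $\pi$ yields a harmonic function
for $X'$ that is comparable to the number of ones. Lastly, martingale
convergence and L\'evy's zero-one law show that $X'$ dies out. We replace the
first part by a telescoping sum, the second by a first moment bound, and the
third by Markov's inequality.

In Section~\ref{S:methods} we describe the general setting, state two lemmas and
the general theorem, and say what our argument shares with \cite{Swa13}. The
proofs are in Section~\ref{S:proofs}. Apart from the Poisson construction of the
process, they use no results from the literature.

\section{Methods and further results}\label{S:methods}

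\subsection{Cancellative systems}\label{S:cancel}

For finite $A\subset\Z^2$ and $x\in\{0,1\}^\Z$, put
$Ax(i):=\bigoplus_{j:\,(i,j)\in A}x(j)$. A {\em cancellative system}
\cite{Gri79} is specified by rates $r(A)\geq 0$, and jumps from $x$ to
$x\oplus Ax$ at rate $r(A)$. We say that $A$ {\em acts on} $i$ if $(i,j)\in A$
for some $j$. Only such sites can change in the jump.

The assumptions are those of \cite{Swa13}. The rates are {\em translation
invariant}, so $r(A+(k,k))=r(A)$ for all $k\in\Z$. They have {\em finite range},
so there is an $R<\infty$ such that $|i-j|\leq R$ whenever $(i,j)\in A$ and
$r(A)>0$. Sites flip at finite rates, which amounts to\footnote{This is implicit
in \cite{Swa13}. The flip rate $\sum_Ar(A)Ax(0)$ of the origin is a function of
$x(-R),\ldots,x(R)$, and its average over all values of these spins is
$\lambda/2$.}
\[
\lambda:=\sum_{A\text{ acts on }0}r(A)<\infty.
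\]
Moreover, the system is type-symmetric. As $\un 0$ is a trap, so is $\un 1$, and
hence $A\un 1=\un 0$ whenever $r(A)>0$. The set $Y_t$ and strong interface
tightness are defined as in the introduction.

The jump associated with $A=\{i\}\times\{i,j\}$, where $j\neq i$, replaces
$x(i)$ by $x(j)$. We then say that $i$ {\em copies} $j$. The system has a
{\em nearest-neighbour voter component} if\footnote{The second set is printed as
$\{(0,0),(-1,0)\}$ in the arXiv version of \cite{Swa13}. That set has rate zero
by type-symmetry, so (\ref{voter}) covers both the literal and the intended
condition.}
\begin{equation}\label{voter}
a:=r\big(\{0\}\times\{0,1\}\big)\vee r\big(\{0\}\times\{-1,0\}\big)>0.
\end{equation}

We use the usual Poisson construction; see \cite{Gri79},
\cite[Sect.~3.1]{SS08} or \cite[Ch.~4]{Swa17}. Attach to each $A$ an independent
Poisson clock of rate $r(A)$ on the time axis $\R$. For $s\leq t$, let
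$\Phi_{s,t}x$ be obtained from $x$ by performing, in chronological order, the
jumps whose clocks ring during $(s,t]$. Almost surely, only finitely many rings
and coordinates of $x$ are needed to compute $(\Phi_{s,t}x)(i)$. Indeed, going
back in time, each needed site is acted on at rate $\lambda$ and then calls for
at most $2R+1$ sites, and a branching process with these parameters does not
explode. If $X_0$ is independent of the clocks, then $X_t:=\Phi_{0,t}X_0$ is the
system with rates $r$.

By construction, $\Phi_{s,t}$ is linear modulo 2, it fixes $\un 1$, and
$\Phi_{s,u}=\Phi_{t,u}\circ\Phi_{s,t}$ for $s\leq t\leq u$. The law of these
maps is invariant under shifts of space and time.

\subsection{A first moment bound}

Run the system from time $-t$ to time $0$, and ask whether there is a boundary
at the origin. As a function of the initial state $x$, the answer is
\begin{equation}\label{gdef}
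g_t(x):=\nabla(\Phi_{-t,0}x)(0).
\end{equation}
We will show that for large $t$, with high probability, the function $g_t$
vanishes identically. To this end we test it on steps, and define
\begin{equation}\label{Ddef}
D_t:=\{j\in\Z:g_t(s_j)=1\}.
\end{equation}
The first lemma says that steps suffice, and that on average only a bounded
number of them contribute.

\begin{lemma}{\bf(Counting steps)}\label{L:count}
For each $t\geq 0$, almost surely, $D_t$ is finite and
\begin{equation}\label{repr}
g_t(x)=\bigoplus_{j\in D_t}\nabla x(j)\qquad\big(x\in\{0,1\}^\Z\big).
\end{equation}
Moreover, $\E|D_t|=\E|Y_t|$. Under strong interface tightness, this expectation
is at most $C:=m/\pi_0$.
\end{lemma}

The second lemma says that voter jumps can remove all boundaries from a given
finite set, at a cost that depends only on its cardinality. Put
$\eps_k:=(ae^{-2\lambda})^k/k!$. This decreases in $k$, because
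$a\leq\lambda<e^{2\lambda}$.

\begin{lemma}{\bf(Erasing boundaries)}\label{L:erase}
Assume (\ref{voter}). If $D\subset\Z$ has $k\geq 1$ elements, then
\[
\P\big[\nabla(\Phi_{0,1}x)(j)=0\mbox{ for all }j\in D
\mbox{ and all }x\in\{0,1\}^\Z\big]\geq\eps_k.
\]
\end{lemma}

Together, these lemmas give the general result \cite[Thm~6]{Swa13}.

\begin{theorem}{\bf(Clustering; Swart)}\label{T:clust}
Suppose that a type-symmetric cancellative system $X$ as in
Section~\ref{S:cancel} satisfies (\ref{voter}) and strong interface tightness.
Then, whatever the law of $X_0$,
\[
\lim_{t\to\infty}\P[X_t(i)\neq X_t(i+1)]=0\qquad(i\in\Z).
\]
\end{theorem}

\noi
{\bf Remark~1} The set $D_t$ is a version of the process $X'$ of \cite{Swa13},
started from a single one, and (\ref{repr}) is a pathwise instance of the
duality in \cite[Lemma~4]{Swa13}. We never need to identify the dynamics of this
process. Lemma~\ref{L:erase} is an explicit form of the uniform lower bound on
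extinction probabilities that is used, with the details left to the reader, in
the proof of \cite[Thm~6]{Swa13}. The new point is that the bound
$\E|D_t|\leq C$ can be read off directly, with no harmonic function, and that
this bound alone is enough. The identity $\E|D_t|=\E|Y_t|$ is the simplest case
of the mass-transport principle \cite[Ch.~8]{LP16}.\medskip

\noi
{\bf Remark~2} The proof gives slightly more, as we check at the end of the
paper. The probability in Theorem~\ref{T:clust} is $O(\log\log t/\log t)$,
uniformly in $i$ and the initial law. For convergence alone, strong interface
tightness may be replaced by $\liminf_{t\to\infty}\E|Y_t|<\infty$.

\section{Proofs}\label{S:proofs}

\subsection{Counting and erasing}

\noi
{\bf Proof of Lemma~\ref{L:count}} The function $g_t$ is linear and depends on
finitely many coordinates, so $g_t(x)=x(i_1)\oplus\cdots\oplus x(i_n)$ for some
$n\geq 0$ and $i_1<\cdots<i_n$. Since $g_t(\un 1)=0$, the number $n$ is even. By
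telescoping, $g_t(x)$ is therefore the sum modulo 2 of $\nabla x(j)$ over the
integers $j$ in $[i_1,i_2)\cup\cdots\cup[i_{n-1},i_n)$. Taking for $x$ the
steps, we see that this set of integers is $D_t$. This proves (\ref{repr}).

Shifting space by $-j$ and time by $t$ in the $j$-th term below, we get
\[
\E|D_t|=\sum_{j\in\Z}\P\big[\nabla(\Phi_{-t,0}s_j)(0)=1\big]
=\sum_{j\in\Z}\P\big[\nabla(\Phi_{0,t}s_0)(-j)=1\big]=\E|Y_t|.
\]
Finally, let $\E^y$ refer to the chain $\hat Y$ started in $y$. Using the
invariance of $\pi$ and then keeping only the term $y=\{0\}$, we get
\[
m=\sum_y\pi(y)\,\E^y|\hat Y_t|\geq\pi_0\,\E|Y_t|.
\]
\qed

\noi
{\bf Proof of Lemma~\ref{L:erase}} Suppose first that sites copy their right
neighbour at rate $a$. The clocks that act on some site of $D\cup(D+1)$ have a
total rate $\Lambda\leq 2k\lambda$. With probability
$e^{-\Lambda}a^k/k!\geq\eps_k$, their only rings during $(0,1]$ are the
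following $k$: each $j\in D$ copies $j+1$, in decreasing order of $j$. On this
event, whatever the initial state, the sites $j$ and $j+1$ agree once $j$ has
copied, and neither of them changes afterwards. If instead sites copy their left
neighbour at rate $a$, we let $j+1$ copy $j$ for each $j\in D$, in increasing
order of $j$, with the same effect.\qed

\subsection{Clustering and noncoexistence}

\noi
{\bf Proof of Theorem~\ref{T:clust}} By (\ref{Ddef}) and (\ref{repr}), $D_t$ is
empty if and only if $g_t\equiv 0$. Put $p(t):=\P[D_t\neq\emptyset]$. By shift
invariance, for any $X_0$ independent of the clocks,
\[
\P[X_t(i)\neq X_t(i+1)]=\P\big[g_t\big(X_0(i+\,\cdot\,)\big)=1\big]\leq p(t),
\]
so it suffices to show that $p(t)\to 0$. For $u\geq 0$, we have
\begin{equation}\label{flow}
g_{t+u}(x)=g_t(\Phi_{-t-u,-t}x)=\bigoplus_{j\in D_t}\nabla(\Phi_{-t-u,-t}x)(j).
\end{equation}
In particular, $D_t=\emptyset$ implies $D_{t+u}=\emptyset$, so $p(t)$ decreases
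to a limit $p(\infty)$.

The map $\Phi_{-t-1,-t}$ is distributed as $\Phi_{0,1}$. It is independent of
$D_t$, which uses only the clocks in $(-t,0]$. Hence, by (\ref{flow}) and
Lemma~\ref{L:erase}, given that $D_t$ is a particular set of $k$ elements,
$D_{t+1}$ is empty with probability at least $\eps_k$. By Markov's inequality,
for each integer $K\geq 1$,
\begin{equation}\label{key}
p(t)-p(t+1)\;\geq\;\eps_K\,\P\big[0<|D_t|\leq K\big]
\;\geq\;\eps_K\Big(p(t)-\frac{\E|D_t|}{K}\Big).
\end{equation}
The left-hand side tends to zero as $t\to\infty$, while $\E|D_t|\leq C$ by
Lemma~\ref{L:count}. Thus $p(\infty)\leq C/K$ for all $K$, and
$p(\infty)=0$.\qed

\noi
{\bf Proof of Theorem~\ref{T:intro}} We recall from \cite[Sect.~1.2]{SS08} how
the three models fit into Section~\ref{S:cancel}. Only sets
$A=\{i\}\times\Delta$ with $|\Delta|$ even are needed. Such a jump flips $x(i)$
exactly when $x$ has an odd number of ones in $\Delta$, which is a
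type-symmetric rule.

For the rebellious voter model, give rate $\alpha/2$ to $\Delta=\{i-1,i\}$ and
$\{i,i+1\}$, and rate $(1-\alpha)/2$ to $\{i-2,i-1\}$ and $\{i+1,i+2\}$. This
yields (\ref{rebel}). For the other two models, give rate $\alpha/(2R)$ to each
$\Delta=\{i,j\}$ with $j\in N_i$, which contributes $\alpha f_1$ to
(\ref{models}). In the Neuhauser-Pacala model, the remainder is
$(1-\alpha)f_0f_1$. It is obtained by giving rate $(1-\alpha)/(2R)^2$ to each
two-element subset of $N_i$. In the affine voter model, the remainder is obtained
by adding $(1-\alpha)2^{1-2R}$ to the rate of each of the $2^{2R}$ even subsets
of $N_i\cup\{i\}$. Indeed, none of these contains an odd number of ones if $x$ is
constant on $N_i\cup\{i\}$, and exactly half of them do otherwise.

In all three cases $\alpha>0$ implies (\ref{voter}). Applying
Theorem~\ref{T:clust} to the process started in an invariant law $\mu$, we find
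that $\mu\{x:x(i)\neq x(i+1)\}=0$ for every $i$. Hence
$\mu(\{\un 0,\un 1\})=1$.\qed

\noi
{\bf Proof of Remark~2} Summing (\ref{key}) over $t=0,\ldots,n-1$ and using that
$p$ is nonincreasing, we obtain
\[
p(n)\leq\frac{C}{K}+\frac{1}{n\eps_K}.
\]
For $K=\lfloor\log n/(2\log\log n)\rfloor$ we have $1/\eps_K=n^{1/2+o(1)}$, which
gives the stated rate. For the second claim, note that (\ref{key}) and the
identity $\E|D_t|=\E|Y_t|$ do not use interface tightness. It therefore suffices
to let $t\to\infty$ in (\ref{key}) along a sequence on which $\E|Y_t|$ is
bounded.\qed

\begin{thebibliography}{Swa17}

\bibitem[CD95]{CD95}
J.T.~Cox and R.~Durrett.
Hybrid zones and voter model interfaces.
{\em Bernoulli}~1(4), 343--370, 1995.

\bibitem[Dur02]{Dur02}
R.~Durrett.
Mutual invadability implies coexistence in spatial models.
{\em Mem.\ Am.\ Math.\ Soc.}~740, 2002.

\bibitem[Gri79]{Gri79}
D.~Griffeath.
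{\em Additive and Cancellative Interacting Particle Systems.}
Lecture Notes in Math.~724, Springer, Berlin, 1979.

\bibitem[LP16]{LP16}
R.~Lyons and Y.~Peres.
{\em Probability on Trees and Networks.}
Cambridge University Press, 2016.

\bibitem[NP99]{NP99}
C.~Neuhauser and S.W.~Pacala.
An explicitly spatial version of the Lotka-Volterra model with interspecific
competition.
{\em Ann.\ Appl.\ Probab.}~9(4), 1226--1259, 1999.

\bibitem[SS08]{SS08}
A.~Sturm and J.M.~Swart.
Voter models with heterozygosity selection.
{\em Ann.\ Appl.\ Probab.}~18(1), 59--99, 2008.

\bibitem[SV10]{SV10}
J.M.~Swart and K.~Vrbensk\'y.
Numerical analysis of the rebellious voter model.
{\em J.\ Stat.\ Phys.}~140(5), 873--899, 2010.

\bibitem[Swa13]{Swa13}
J.M.~Swart.
Noninvadability implies noncoexistence for a class of cancellative systems.
{\em Electron.\ Commun.\ Probab.}~18, paper no.~38, 1--12, 2013.
Statements are numbered here as in arXiv:1211.7178.

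\bibitem[Swa17]{Swa17}
J.M.~Swart.
{\em A Course in Interacting Particle Systems.}
ArXiv:1703.10007.

\end{thebibliography}
\end{document}
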